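\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Two Candidates Suffice:\\ When Greedy $k$-means++ Is a Constant-Factor Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greedy $k$-means++ draws $\ell$ candidates per iteration by $D^2$-sampling and keeps the one that lowers the cost most. It beats $k$-means++ in experiments and is the default seeding in scikit-learn. Its worst-case approximation ratio, however, is about $\ell^3\log^3 k$, compared to $\Theta(\log k)$ for $k$-means++.

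We show that the dependence on $k$ disappears as soon as the optimal cost is not concentrated on a few clusters or a few points. Concentration is measured by a single moment ratio $\kappa\ge1$, for which any moment above the second can be used. For every constant $\ell\ge2$, the unmodified algorithm has expected ratio $\OO(\log^3(2\min\{\kappa,k\}))$ on every input. No separation of the clusters is assumed, and the exponent $3$ is optimal. In particular, on every balanced Gaussian mixture two candidates give a cost within a constant factor of the planted one, whereas $k$-means++ can lose a factor of $\Omega(\log k)$ even for $\kappa=1$. For general $\ell$, our bound contains the known $\OO(\ell^3\log^3k)$ guarantee as a special case.

We also show that $\ell$ has to stay bounded: there are instances with $\kappa=1$ on which the ratio is $\Omega(\sqrt{\ell})$.
\end{abstract}

\section{Introduction}

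In the $k$-means problem we are given a finite multiset $X\subset\mathbb{R}^d$ and look for a set $C$ of $k$ centers that minimizes
\[
 \Phi(X,C)=\sum_{x\in X}\min_{c\in C}\|x-c\|^2 .
\]
In practice one computes initial centers with a fast seeding method and improves them with Lloyd's algorithm. The best-known seeding method is $k$-means++ by Arthur and Vassilvitskii~\cite{AV07}. It uses $D^2$-sampling, which picks a point with probability proportional to its current cost, and its expected approximation ratio is $\Theta(\log k)$. The logarithm is lost even on very benign data: the lower bound in~\cite{AV07} consists of $k$ congruent clusters that are far apart.

Arthur and Vassilvitskii also proposed \emph{greedy $k$-means++} (Algorithm~\ref{alg}). They reported that it does better in experiments and asked for a comparable or better guarantee. Vassilvitskii's thesis~\cite{V07} uses $\ell=2$ candidates, and scikit-learn uses $\ell=\lfloor2+\ln k\rfloor$.

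\begin{algorithm}[ht]
\caption{Greedy $k$-means++ seeding~\cite{AV07}. The case $\ell=1$ is $k$-means++.}\label{alg}
\begin{algorithmic}[1]
\State Choose $c_1\in X$ uniformly at random and let $C_1=\{c_1\}$.
\For{$t=1$ to $k-1$}
 \State Draw $\ell$ independent candidates, each equal to $x$ with probability $\Phi(x,C_t)/\Phi(X,C_t)$.
 \State Let $c_{t+1}$ be a candidate $x$ that minimizes $\Phi(X,C_t\cup\{x\})$, with ties broken arbitrarily.
 \State Let $C_{t+1}=C_t\cup\{c_{t+1}\}$.
\EndFor
\State Return $C_k$. (Once the cost is zero, the remaining iterations do nothing.)
\end{algorithmic}
\end{algorithm}

In the worst case, the greedy choice hurts. Bhattacharya, Eube, R\"oglin and Schmidt~\cite{BERS20} proved a lower bound of $\Omega(\ell\log k)$. Grunau, \"Oz\"udo\u{g}ru, Rozho\v{n} and T\v{e}tek~\cite{GORT23} then showed that the ratio is $\OO(\ell^3\log^3k)$ and, for $2\le\ell\le k^{0.1}$, also $\Omega(\ell^3\log^3k/\log^2(\ell\log k))$. An explanation of the experiments must therefore use some property of the data. Finding such a property was posed as an open problem in~\cite{BERS20}, where it is also noted that common separation and stability assumptions do not suffice.

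We show that it is enough for the cost to be spread evenly, no matter where the clusters lie. Fix any partition $\KK$ of $X$ into $k$ nonempty clusters, for example an optimal one. For $K\in\KK$ let $\mu_K$ be its mean, let $\Phi^*(K)=\Phi(K,\mu_K)$, and let $\Phi^*=\sum_K\Phi^*(K)$. If $\Phi^*=0$, then Algorithm~\ref{alg} has cost zero, so we assume $\Phi^*>0$. For $x\in K$ set
\[
 Y(x)=|K|\cdot\|x-\mu_K\|^2\qquad\text{and}\qquad \nu(x)=\frac{1}{k|K|}.
\]
Thus $\nu$ is the distribution of a uniform point from a uniform cluster. We write $\av{f}=\sum_x\nu(x)f(x)$, so that $\Phi^*=k\av{Y}$. Fix any constant $p\in(1,2]$ and define
\[
 \kappa=\frac{\av{Y^p}^{1/p}}{\av{Y}}\ \ge 1 .
\]
Constants hidden in the $\OO$-notation may depend on $p$ but on nothing else. For $p=2$ and clusters of equal size, $\kappa^2$ is the kurtosis of the residuals $x-\mu_K$. We have $\kappa=\OO(1)$ whenever the clusters have comparable costs and bounded standardized moments of order $2p$. The hard instance for $k$-means++ from~\cite{AV07} has $\kappa=1$.

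One might expect that on such data more candidates can only help. Our first result shows that this is false.

\begin{theorem}\label{thm:lower}
Let $\Delta\ge17$ be an integer and let $k$ be a multiple of $4(14\Delta+1)$. There is an instance whose optimal clustering has $\kappa=1$ such that, for every $\ell\ge10^4\Delta^2$, the expected approximation ratio of Algorithm~\ref{alg} is at least $\Delta/45$.
\end{theorem}

Hence the ratio can be $\Omega(\sqrt\ell)$ for $\kappa=1$, which is $\Omega(\sqrt{\log k})$ for the number of candidates used in scikit-learn. Our main result is that a small number of candidates removes the dependence on $k$ completely.

\begin{theorem}\label{thm:main}
For all $k,\ell\ge2$, every $X$, and every partition of $X$ into $k$ clusters, Algorithm~\ref{alg} satisfies
\[
 \E[\Phi(X,C_k)]\le\OO\Big(\ell^3\cdot\log^2\big(2\min\{\kappa,k\}\big)\cdot\min\{\ell\log(\ell\kappa),\ \log k\}\Big)\cdot\Phi^*.
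\]
For constant $\ell$, this is $\OO(\log^3(2\min\{\kappa,k\}))\cdot\Phi^*$.
\end{theorem}

Together with~\cite{AV07}, the two theorems give a dichotomy. On instances with bounded $\kappa$, the algorithm is a constant-factor approximation if and only if $\ell$ is at least $2$ and bounded. Theorem~\ref{thm:main} is sharp in two further respects. The lower bound in~\cite{GORT23} shows that the exponent $3$ in the last expression cannot be reduced. Moreover, $p>1$ is necessary, because $p=1$ would give $\kappa=1$ for all inputs.

The reason why a second candidate should help is simple. The logarithm in the ratio of $k$-means++ comes from iterations that put a second center into some cluster, and it is much less likely that two candidates both fall into clusters that already have a center. The difficulty is that the greedy rule may \emph{prefer} such a candidate, because it slightly improves many other clusters at once. This is what happens in~\cite{BERS20} and in Theorem~\ref{thm:lower}. We show that the algorithm uses up these points by itself. When $u$ clusters are still without a center, the harmful points lie mostly in a union of $\OO(u)$ balls that contain no center. If such a union were large, then in some earlier iteration all candidates would have fallen into it. The second ingredient is a bound on how often any $m$ clusters are sampled before they receive a center, which depends on $k/m$ in place of $k$.

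\paragraph{Additional related work.}
Chen, Im, Moseley, Milstrey, Xu and Zhang~\cite{CIM25} prove that greedy $k$-means++ with $\ell=\Theta(\log k)$ outperforms $k$-means++ on a class of well-separated instances with exponentially decaying clusters. Theorem~\ref{thm:main} needs neither separation nor light tails. To our knowledge, it is the first guarantee for this algorithm with exactly $k$ centers that does not grow with $k$.

Bamas, Nagarajan and Svensson~\cite{BNS24} use moment conditions to obtain constant ratios for a different method, $D^\alpha$-sampling with $\alpha>2$. There the ratio necessarily grows polynomially with the moments and with the ratio of the cluster variances. They ask for an analysis of greedy $k$-means++ beyond the worst case and prove a lower bound of $\Omega((\log\log\ell)^2)$ on instances for which all their parameters are constant. Theorem~\ref{thm:lower} raises this to $\Omega(\sqrt\ell)$.

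The worst-case ratio of $k$-means++ was improved in~\cite{MRS20,KN26} and determined exactly in~\cite{R26}. Constant ratios on all inputs can be obtained by adding local search~\cite{LS19,CGPR20} or by dual fitting, which reaches $3+\ln2+\varepsilon$~\cite{ACC26}. We do not improve on these guarantees. Our subject is Algorithm~\ref{alg} as it stands.

Our potential function follows Dasgupta's analysis of $k$-means++~\cite{D13,MRS20}. Lemma~\ref{lem:exposure} extends the main lemma of~\cite{GORT23}, which treats a single cluster. From there we take the case distinction by typical gain and the idea of tracking the points near a cluster mean. The union bound over empty balls is in the spirit of $\varepsilon$-net arguments~\cite{HW87}.

\section{Lower Bound for Many Candidates}

We call the decrease in cost caused by adding a point as a center its \emph{gain}. Let $s=7\Delta$ and $k=N(2s+1)$, where $N$ is a multiple of $4$. The instance consists of $N$ copies of a gadget, placed very far from each other.

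Let $e_0,e_1,\dots,e_{2s},f_1,\dots,f_{2s}$ be orthonormal. The gadget has a \emph{hub} cluster $\{e_0,-e_0\}$ and $2s$ \emph{satellite} clusters. Satellite $j$ consists of the two points $\sigma_j\Delta e_0+2\Delta e_j\pm f_j$, where its \emph{side} $\sigma_j$ is $1$ for $j\le s$ and $-1$ otherwise. The two points of a cluster have squared distance $4$. The other squared distances from a satellite point are as follows.
\begin{center}
\begin{tabular}{l|cc}
 & same side & opposite side\\\hline
hub point & $5\Delta^2-2\Delta+2$ & $5\Delta^2+2\Delta+2$\\
point of another satellite & $8\Delta^2+2$ & $12\Delta^2+2$
\end{tabular}
\end{center}
All four values lie in $[4\Delta^2,13\Delta^2]$. The $k$ pairs form a clustering of cost $2k$ with $Y\equiv2$, so $\kappa=1$. It is optimal because any cluster with $n$ points costs at least $2(n-1)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If the gadgets are far enough apart, then with probability at least $0.9$ the first $N$ centers lie in different gadgets. Condition on this. From then on the gadgets do not interact, and the total cost is at most $26k\Delta^2$. We consider the next $Ns/4$ iterations.

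Call one of these iterations \emph{special} if its center has gain at least $28\Delta^2$. If a side of a gadget already has a center in a satellite, then a further satellite point on this side helps only its own cluster and gains at most $26\Delta^2$. So a special iteration chooses a hub point or the first satellite point on some side of some gadget. Hence there are at most $4N$ special iterations.

Call a gadget \emph{doubled} if both of its hub points are centers. During the iterations considered, at most $(N+Ns/4)/(s/2)<2N/3$ gadgets contain more than $s/2$ centers. Suppose that fewer than $N/6$ gadgets are doubled. Then at least $N/6$ gadgets are not doubled and contain at most $s/2$ centers. Each of them has a hub point that is not a center. This point has cost at least $4$. It would save at least $4\Delta$ for each of at least $s$ satellite points on its side, so its gain is at least $28\Delta^2$. A single candidate is such a point with probability at least
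\[
 \frac{4N/6}{26k\Delta^2}\ge\frac1{585\Delta^3}.
\]
The next iteration is therefore special with probability at least $1-e^{-17/\Delta}\ge8/\Delta$.

Thus the probability that fewer than $N/6$ gadgets get doubled is at most the probability that a binomial variable with $Ns/4$ trials and success probability $8/\Delta$ is at most $4N$. Its mean is $14N$, so this probability is below $0.1$ by Chebyshev's inequality.

Altogether, with probability at least $1/2$ there are $N/6$ clusters with two centers, and hence $N/6$ clusters without a center. Each of the latter costs at least $8\Delta^2$. The expected cost is at least $\frac23N\Delta^2$, while the optimum is $2k\le30N\Delta$.
\end{proof}

\section{Analysis of Greedy $k$-means++ Seeding}

Time $t$ refers to the moment at which $t$ centers have been chosen, and $\E_t$ and $\Pr_t$ are conditioned on the run up to this moment. For $A\subseteq X$ we write $\Phi_t(A)=\Phi(A,C_t)$, $\Phi_t=\Phi_t(X)$, and $P_t(A)=\Phi_t(A)/\Phi_t$. Let $P_0$ be the uniform distribution on $X$. The gain of $x$ is $g_t(x)=\Phi_t-\Phi(X,C_t\cup\{x\})$. Since the new center is one of the candidates,
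\begin{equation}\label{eq:sandwich}
 P_t(A)^\ell\le\Pr_t[c_{t+1}\in A]\le\ell\,P_t(A).
\end{equation}
We use the identity $\Phi(K,z)=\Phi^*(K)+|K|\cdot\|z-\mu_K\|^2$ and the following fact, whose proof applies to any subset $K$.

\begin{lemma}[\cite{AV07}]\label{lem:av}
If $t\ge1$ and $x$ is drawn from $P_t$ conditioned on $x\in K$, then $\E_t[\Phi(K,C_t\cup\{x\})]\le8\Phi^*(K)$.
\end{lemma}

A cluster is \emph{covered} if it contains a center. Let $H_t$ be the union of the covered clusters at time $t$, and let $u_t$ be the number of uncovered clusters. An iteration is \emph{wasted} if its center lies in a cluster that was already covered. The number of wasted iterations up to time $t$ is $w_t=u_t-(k-t)$.

Let $G_t(K)=|K|\cdot\Phi(\mu_K,C_t)$. If $K$ is first covered at time $t$, we set $\Gamma_K=G_t(K)$, and if it is never covered, we set $\Gamma_K=0$. We also write $\Gamma(x)=\Gamma_K$ for $x\in K$. For $x\in K\subseteq H_t$ we have
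\begin{equation}\label{eq:covered}
 \Phi_t(K)\le\Phi^*(K)+\Gamma_K\qquad\text{and}\qquad\Phi_t(x)\le2k\,\nu(x)\big(Y(x)+\Gamma(x)\big).
\end{equation}
The quantity
\[
 D_t=9\Phi^*+\sum_{K\subseteq H_t}\Gamma_K
\]
is nondecreasing in $t$ and satisfies $D_t\ge\Phi_t(H_t)+8\Phi^*$. We first show that a single candidate typically gains $\Omega(\Phi_t/u_t)$.

\begin{lemma}\label{lem:gain}
Let $\Phi_t>D_t$ and let $x$ be drawn from $P_t$. Then for all $\gamma\ge0$,
\[
 \E_t[g_t(x)]\ge\frac{\Phi_t-2D_t}{u_t}\qquad\text{and}\qquad\Pr_t[g_t(x)\le\gamma]\le\frac{2D_t+2u_t\gamma}{\Phi_t}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:av} and the Cauchy--Schwarz inequality, summing over uncovered clusters,
\[
 \E_t[g_t(x)]\ge\sum_K\frac{\Phi_t(K)}{\Phi_t}\big(\Phi_t(K)-8\Phi^*(K)\big)^+\ge\frac{(\Phi_t-D_t)^2}{u_t\Phi_t}\ge\frac{\Phi_t-2D_t}{u_t}.
\]
The uncovered clusters with $\Phi_t(K)\le2\gamma$ have total cost at most $2u_t\gamma$. If $x$ lies in any other uncovered cluster $K$ and $g_t(x)\le\gamma$, then $K$ keeps at least half of its cost. By Lemma~\ref{lem:av} and Markov's inequality, this has conditional probability at most $16\Phi^*(K)/\Phi_t(K)$. Hence $\Pr_t[g_t(x)\le\gamma]\le(\Phi_t(H_t)+2u_t\gamma+16\Phi^*)/\Phi_t$.
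\end{proof}

So a point of a covered cluster is likely to win only if its gain is comparable to $\Phi_t/u_t$. We measure the cost of such points by
\[
 S_t(m)=\sum_{x\in H_t}\Phi_t(x)\cdot\min\Big\{1,\frac{m\,g_t(x)}{\Phi_t}\Big\}.
\]
Let $S(m)$ be the maximum of $S_t(m)$ over all $t\ge1$ with $\Phi_t\ge\Phi^*$, or zero if there is no such $t$. Clearly $S(m)\le D_k$.

\begin{lemma}\label{lem:potential}
It holds that
\[
 \E[\Phi_k]\le(6+8\ell)\,\E[D_k]+4\ell\sum_{j=0}^{\lceil\log_2k\rceil}\E[S(2^j)].
\]
\end{lemma}
\begin{proof}
Let $T$ be the first time $t\ge1$ with $t=k$ or $\Phi_t\le4D_t$. Let $\rho_t=w_t/u_t\in[0,1]$, with $\rho_t=0$ if $u_t=0$, and consider the potential $\Psi_t=\rho_t\Phi_t$. We have $\Psi_1=0$. If $\Phi_T>4D_T$, then $T=k$ and $u_k\ge1$, so $\rho_k=1$. In all cases,
\begin{equation}\label{eq:final}
 \Phi_k\le\Psi_T+4D_k.
\end{equation}

Fix $t<T$ and abbreviate $u=u_t$, $w=w_t\le u-1$, $D=D_t$ and $\Phi=\Phi_t$. Let $W$ be the event that the next iteration is wasted. Then some candidate lies in $H_t$ and has at least the gain of the cyclically next candidate. The two are independent because $\ell\ge2$. Lemma~\ref{lem:gain} yields
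\[
 \Pr_t[W]\le\ell\sum_{x\in H_t}\frac{\Phi_t(x)}{\Phi}\min\Big\{1,\frac{2D+2u\,g_t(x)}{\Phi}\Big\}\le\frac{2\ell D^2}{\Phi^2}+\frac{2\ell S_t(u)}{\Phi}.
\]
Let $\bar\rho_t=w/(u-1)$, with $\bar\rho_t=0$ if $u=1$. Then $\bar\rho_t(1-1/u)=\rho_t$. If $W$ does not occur, then $\rho_{t+1}=\bar\rho_t$. Otherwise $\rho_{t+1}=(w+1)/u\in[\bar\rho_t,\bar\rho_t+1/u]$. The chosen center gains at least as much as the first candidate, so by Lemma~\ref{lem:gain},
\begin{align}
 \E_t[\Psi_{t+1}]&\le\bar\rho_t\Big(\Phi-\frac{\Phi-2D}{u}\Big)+\Pr_t[W]\cdot\frac\Phi u\notag\\
 &\le\Psi_t+2D(\bar\rho_t-\rho_t)+2\ell\,\frac{D^2}{u\Phi}+2\ell\,\frac{S_t(u)}{u}.\label{eq:drift}
\end{align}
We now sum each of the three error terms over $t<T$.

Since $0\le\bar\rho_t-\rho_t\le\rho_{t+1}-\rho_t$, the first terms sum to at most $2D_k$.

For the second terms let $\Xi_t=D_t^2/\max\{\Phi_t,D_t\}\le D_k$. This expression is nondecreasing in $D_t$ and nonincreasing in $\Phi_t$. Let $g=\Phi-\Phi_{t+1}$. As $\Phi-g/2\ge\max\{\Phi_{t+1},D\}$, we get
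\[
 \Xi_{t+1}\ge\frac{D^2}{\Phi-g/2}\ge\Xi_t+\frac{D^2g}{2\Phi^2}.
\]
Lemma~\ref{lem:gain} gives $\E_t[g]\ge\Phi/(2u)$, and hence $D^2/(u\Phi)\le4\,\E_t[\Xi_{t+1}-\Xi_t]$. So the second terms sum to at most $8\ell\,\E[D_k]$ in expectation.

For the third terms let $m$ be a power of two. Since $u_t\ge k-t$, at most $m$ times $t<T$ satisfy $m/2<u_t\le m$. Each of them has $S_t(u_t)/u_t\le2S(m)/m$. So these terms sum to at most $4\ell\sum_jS(2^j)$. The lemma follows from~\eqref{eq:final} and~\eqref{eq:drift}.
\end{proof}

The next two lemmas bound the terms in Lemma~\ref{lem:potential}. We prove them after deducing the main theorem. Let $q=p/(p-1)$ and $L=\log(2\min\{\kappa,k\})$.

\begin{lemma}\label{lem:covered}
It holds that $\E[D_k]\le\OO(\ell^2L^2)\cdot\Phi^*$. Moreover, every random set $A\subseteq X$, which may depend on the run, satisfies
\[
 k\,\E\big[\av{(Y+\Gamma)\one_A}\big]\le\OO(\ell^2\kappa)\cdot\E[\nu(A)]^{1/(2q)}\cdot\Phi^*.
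\]
\end{lemma}

\begin{lemma}\label{lem:harmful}
Let $m\ge1$ be an integer such that $\tau=(25m/k)^{1/(4\ell)}$ is at most $1/8$. Then
\[
 \E[S(m)]\le\OO(\ell^2\kappa)\cdot(\ell\tau)^{1/(2q)}\cdot\Phi^*.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:covered}, every term $\E[S(2^j)]\le\E[D_k]$ in Lemma~\ref{lem:potential} is $\OO(\ell^2L^2)\Phi^*$. This gives the bound $\OO(\ell^3L^2\log k)\Phi^*$.

Now let $\tau_j=(25\cdot2^j/k)^{1/(4\ell)}$. Only $\OO(\ell\log(\ell\kappa))$ indices $j\le\lceil\log_2k\rceil$ have $\tau_j>1/(8\ell\kappa^{2q})$, and for these we use the same estimate. For the other indices we use Lemma~\ref{lem:harmful}. The resulting bounds are at most $\OO(\ell^2)\Phi^*$ and form a geometric sequence with ratio $2^{1/(8q\ell)}$, so their sum is $\OO(\ell^3)\Phi^*$. This gives the bound $\OO(\ell^4L^2\log(\ell\kappa))\Phi^*$.
\end{proof}

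\subsection{The Cost of the Covered Clusters}

A cluster can receive a poor center if many of its points are sampled and rejected first. We therefore bound how much probability a cluster accumulates while it is far from all centers.

Call $K$ \emph{open} at time $t\ge1$ if it is uncovered and $G_t(K)>128\,\Phi^*(K)$. Let $\xi_t(K)=G_t(K)/\Phi_t$ if $K$ is open, and $\xi_t(K)=0$ otherwise. The \emph{exposure} of $K$ is $f_K=\E[\sum_{t=1}^{k-1}\xi_t(K)]$.

\begin{lemma}\label{lem:exposure}
Every set $\mathcal{A}$ of $m\ge1$ clusters satisfies $\sum_{K\in\mathcal{A}}f_K\le\OO(\ell m\Lambda^2)$, where $\Lambda=\ln(ek/m)$.
\end{lemma}
\begin{proof}
Consider an open cluster $K$. Let $R_t$ be the distance from $\mu_K$ to $C_t$, so that $G_t(K)=|K|R_t^2$. Let $N_t$ be the number of points of $X$ at distance less than $R_t/4$ from $\mu_K$. Both $R_t$ and $N_t$ are nonincreasing.

The \emph{core} of $K$ consists of its points at distance less than $R_t/8$ from $\mu_K$. By Markov's inequality it contains at least half of $K$, and each of its points costs at least $(7R_t/8)^2$. Hence $N_t\ge|K|/2$, and the core has $P_t$-probability at least $\xi_t(K)/3$. In particular,
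\begin{equation}\label{eq:three}
 \sum_K\xi_t(K)\le3.
\end{equation}
Every core point has gain at least $N_t\big((3R_t/4)^2-(3R_t/8)^2\big)\ge N_tR_t^2/3$.

We say that the open cluster $K$ has \emph{level} $a\in\mathbb{Z}$ and \emph{class} $i\ge0$, or \emph{type} $(a,i)$, if
\[
 2^a\le G_t(K)<2^{a+1}\qquad\text{and}\qquad2^{i-1}|K|\le N_t<2^i|K|.
\]
Let $f_{K,i}$ be the part of $f_K$ accumulated in class $i$. Let $V_{K,i}$ be the number of different levels that $K$ has while it is in class $i$, over the times $1\le t<k$. We bound the exposure in terms of the $V_{K,i}$, and then the $V_{K,i}$ in terms of the exposure.

\emph{Step 1: Clusters that are likely to win.}
Let $\theta_t>0$ be the largest number with $P_t(\{x:g_t(x)\ge\theta_t\})\ge1/\ell$. With probability at least $1/2$ some candidate gains at least $\theta_t$, so
\begin{equation}\label{eq:theta}
 \theta_t\le2\,\E_t[\Phi_t-\Phi_{t+1}].
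\end{equation}
Call an open cluster \emph{dominant} if $N_tR_t^2/3>\theta_t$. It becomes covered if the first candidate lies in its core and all other candidates gain at most $\theta_t$. This has probability at least $\frac13\xi_t(K)(1-1/\ell)^{\ell-1}\ge\xi_t(K)/9$. A cluster becomes covered at most once, so it accumulates an exposure of at most $9$ while it is dominant.

\emph{Step 2: The other clusters.}
Fix a type $(a,i)$. Let $n_t$ be the number of clusters of $\mathcal{A}$ that have this type and are not dominant at time $t$, and consider a time with $n_t>0$. Set $y=n_t2^a/\Phi_t$ and $z=2^a/\theta_t$. The values $\xi_t$ of these clusters sum to at most $2y$, and $y\le3$ by~\eqref{eq:three}. As they are not dominant, $z\le6\cdot2^{-i}$.

Let $\eta=m/k$. Either $y\le\eta\sqrt z$ or $z<(y/\eta)^2$. Since $y=n_tz\,\theta_t/\Phi_t$, it follows that
\begin{equation}\label{eq:split}
 y\le\eta\sqrt z+\frac{\theta_t}{\Phi_t}\cdot n_t\min\{6\cdot2^{-i},(y/\eta)^2\}.
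\end{equation}
The sum of $\sqrt z$ over all types with $z\le6\cdot2^{-i}$ is a double geometric series and is $\OO(1)$. So the first term of~\eqref{eq:split} contributes $\OO(\eta k)=\OO(m)$ over all types and times.

In the expectation of the second term, \eqref{eq:theta} allows us to replace $\theta_t$ by $2(\Phi_t-\Phi_{t+1})$. We bound the resulting sum separately for each run. Let $V$ be the number of clusters of $\mathcal{A}$ that have type $(a,i)$ at some time $t<k$, and let $s_t=\Phi_t/(2^aV)$. Then $n_t\le V\min\{1,3s_t\}$ and $y\le1/s_t$. Therefore
\[
 n_t\min\{6\cdot2^{-i},(y/\eta)^2\}\le V\varphi(s_t),\qquad\text{where }\varphi(s)=\min\{1,3s\}\cdot\min\{6\cdot2^{-i},(\eta s)^{-2}\}.
\]
For each $j\in\mathbb{Z}$, the ratios $(\Phi_t-\Phi_{t+1})/\Phi_t$ over the times with $s_t\in(2^{j-1},2^j]$ sum to at most $2$. Hence
\[
 \sum_t\frac{\Phi_t-\Phi_{t+1}}{\Phi_t}\,\varphi(s_t)\le2\sum_{j\in\mathbb{Z}}\ \sup_{2^{j-1}<s\le2^j}\varphi(s)\le\OO\big(2^{-i}(i+\Lambda)\big).
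\]
Indeed, the terms with $1\le j\le1+i+\log_2(1/\eta)$ are at most $6\cdot2^{-i}$ each, and the two remaining tails are bounded by geometric series of sum $\OO(2^{-i})$. For fixed $i$, the numbers $V$ of all levels add up to $\sum_{K\in\mathcal{A}}V_{K,i}$. Together with Step~1, there is an absolute constant $\alpha$ with
\begin{equation}\label{eq:levels}
 \sum_{K\in\mathcal{A}}f_K\le\alpha m+\alpha\sum_{K\in\mathcal{A}}\sum_{i\ge0}2^{-i}(i+\Lambda)\,\E[V_{K,i}].
\end{equation}

\emph{Step 3: The number of levels.}
We claim that for every $\delta>0$,
\begin{equation}\label{eq:records}
 \E[V_{K,i}]\le6+1/\delta+4\ell\delta2^if_{K,i}.
\end{equation}
Let $t_0$ be the first time at which $K$ is in class $i$. The times in class $i$ with $R_t>R_{t_0}/4$ account for at most $5$ levels. Call the other times $t<k$ in class $i$ \emph{late}. The number of levels at late times exceeds the number of late times with $R_{t+1}<R_t$ by at most one.

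Order $X$ by distance from $\mu_K$, and let $r_t$ be the number of points at distance less than $R_t$. At a late time, $r_t\le N_{t_0}<2^i|K|$. If $R_{t+1}<R_t$, then $c_{t+1}$ is the $j$th point of the order for some $j\le r_t$, and $r_{t+1}\le j-1$. Let $b=\lfloor\delta2^i|K|\rfloor$. If $j\le r_t-b$, then $r_t$ drops by more than $\delta2^i|K|$, which can happen at no more than $1/\delta$ late times. Otherwise $c_{t+1}$ is one of at most $b$ specific points, each of cost at most $4R_t^2$. By~\eqref{eq:sandwich}, this has probability at most $4\ell\delta2^i\xi_t(K)$. Summing over $t$ proves~\eqref{eq:records}.

Finally, insert~\eqref{eq:records} with $\delta=1/(8\alpha\ell(i+\Lambda))$ into~\eqref{eq:levels}. This gives
\[
 \sum_{K\in\mathcal{A}}f_K\le\OO\Big(\ell m\sum_{i\ge0}2^{-i}(i+\Lambda)^2\Big)+\frac12\sum_{K\in\mathcal{A}}f_K.
\]
The exposures are finite by~\eqref{eq:three}, so the lemma follows.
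\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:covered}]
Let $r\in\{1,p\}$ and let $M_r(K)=\frac1{|K|}\sum_{x\in K}Y(x)^r\ge\Phi^*(K)^r$. We distinguish three ways in which $K$ can become covered. If $c_1\in K$, then $\Gamma_K=Y(c_1)$, which contributes at most $M_r(K)$ to $\E[\Gamma_K^r]$. If $K$ is covered later, when it is no longer open, then $\Gamma_K\le128\,\Phi^*(K)$.

Now let $K$ be open at time $t$, and let $G=G_t(K)$. Every $x\in K$ has $\Phi_t(x)\le2(G+Y(x))/|K|$, and $c_{t+1}=x$ implies $\Gamma_K=\min\{G,Y(x)\}$. By~\eqref{eq:sandwich},
\[
 \E_t[\Gamma_K^r\one_{c_{t+1}\in K}]\le\frac{2\ell\,\xi_t(K)}{|K|}\sum_{x\in K}\Big(1+\frac{Y(x)}G\Big)\min\{G,Y(x)\}^r\le4\ell\,\xi_t(K)M_r(K).
\]
Altogether, $\E[\Gamma_K^r]\le\OO(1+\ell f_K)M_r(K)$. Number the clusters $K_1,\dots,K_k$ by nonincreasing exposure, and apply Lemma~\ref{lem:exposure} to the first $i$ of them. We obtain
\begin{equation}\label{eq:moments}
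 \E[\Gamma_{K_i}^r]\le h_iM_r(K_i),\qquad\text{where }h_i=\alpha'\ell^2\ln^2(ek/i)
\end{equation}
for an absolute constant $\alpha'\ge1$.

For $r=1$ this yields $\E[D_k]\le9\Phi^*+\sum_ih_i\Phi^*(K_i)$, which is $\OO(\ell^2\log^2(2k))\Phi^*$. For the bound in terms of $\kappa$, note that $\ln^2y=\OO(y^{1/(2q)})$ for $y\ge1$. Applied to $y=k/(i\kappa^{2q})$, when this is at least $1$, it shows
\[
 \ln^2(ek/i)\le\OO\Big(\log^2(2\kappa)+\kappa^{-1}(k/i)^{1/(2q)}\Big)\qquad\text{for all }i.
\]
By H\"older's inequality,
\[
 \sum_i(k/i)^{1/(2q)}\Phi^*(K_i)\le\Big(\sum_i\sqrt{k/i}\Big)^{1/q}\big(k\av{Y^p}\big)^{1/p}\le2\kappa\Phi^*.
\]
This proves the first claim.

For the second claim let $h(x)=h_i$ for $x\in K_i$. From~\eqref{eq:moments} with $r=p$ we get $\E[\av{(Y+\Gamma)^p/h}]\le2^p\av{Y^p}$. H\"older's inequality with the exponents $p,2q,2q$ gives
\[
 \E\big[\av{(Y+\Gamma)\one_A}\big]\le2\av{Y^p}^{1/p}\cdot\av{h^{2q/p}}^{1/(2q)}\cdot\E[\nu(A)]^{1/(2q)}.
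\]
The middle factor is $\OO(\ell^2)$, because any fixed power of $\ln(ek/i)$ has bounded average over $i\in[k]$. Finally, $k\av{Y^p}^{1/p}=\kappa\Phi^*$.
\end{proof}

\subsection{Covered Points with Large Gain}

It remains to prove Lemma~\ref{lem:harmful}. Fix $m$ and $\tau\le1/8$ as in its statement. If $K$ is first covered by $c_{t+1}$, then we call $x\in K$ \emph{visible} if $P_t(x)\ge\tau P_t(K)/|K|$. Let $H_t'\subseteq H_t$ be the set of visible points in the clusters covered by time $t$. The other points are cheap.

\begin{lemma}\label{lem:invisible}
For all $t\ge1$ it holds that $\Phi_t(H_t\setminus H'_t)\le4\tau\Phi^*$.
\end{lemma}
\begin{proof}
All points in the cluster of $c_1$ are visible. Let $K$ be first covered by $c_{t+1}$ with $t\ge1$, and let $x\in K$ not be visible, i.e., $\Phi_t(x)<\tau\Phi_t(K)/|K|$. Then
\[
 \Phi_t(K)\le\Phi^*(K)+G_t(K)\le\Phi^*(K)+2|K|\Phi_t(x)+2Y(x)\le\Phi^*(K)+\tfrac14\Phi_t(K)+2Y(x).
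\]
Hence $\Phi_t(x)\le\frac{4\tau}{3|K|}(\Phi^*(K)+2Y(x))$. These bounds sum to $4\tau\Phi^*(K)$ over $K$, and costs never increase.
\end{proof}

Next we show that the algorithm cannot avoid a fixed set that contains many visible points. Only~\eqref{eq:sandwich} is used here.

\begin{lemma}\label{lem:avoid}
Let $B\subseteq X$ be fixed. The probability that there is a time $t$ with $C_t\cap B=\emptyset$ and $\nu(B\cap H'_t)\ge4\ell\tau$ is at most $\exp(-k\tau^{2\ell})$.
\end{lemma}
\begin{proof}
Let $Z_t=k\,\nu(B\cap H'_t)$ and $Z_0=0$. If $c_{t+1}$ covers a new cluster $K$, then $Z_{t+1}-Z_t$ is the fraction of $K$ that is visible and lies in $B$. This fraction is at most $1$ and at most $P_t(B\cap K)/(\tau P_t(K))$. Otherwise $Z_{t+1}=Z_t$. With $\beta=P_t(B)$, inequality~\eqref{eq:sandwich} gives $\E_t[Z_{t+1}-Z_t]\le\ell\beta/\tau$.

Let $\lambda=\tau^{2\ell-1}/(2\ell)$. Using $e^y\le1+2y$ on $[0,1]$ and the lower bound in~\eqref{eq:sandwich}, we get
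\[
 \E_t\big[\one_{c_{t+1}\notin B}\,e^{\lambda(Z_{t+1}-Z_t)}\big]\le1-\beta^\ell+\tau^{2\ell-2}\beta\le1+\tau^{2\ell}.
\]
For the last step, distinguish the cases $\beta\ge\tau^2$ and $\beta<\tau^2$. So $\one_{C_t\cap B=\emptyset}\exp(\lambda Z_t-t\tau^{2\ell})$ is a nonnegative supermartingale that starts at $1$. On the event in the lemma it reaches at least $\exp(k\tau^{2\ell})$. The claim follows from the maximal inequality for nonnegative supermartingales.
\end{proof}

The set to which we want to apply Lemma~\ref{lem:avoid} depends on the run. We approximate it by a member of a family whose size depends on neither $|X|$ nor the dimension.

\begin{proof}[Proof of Lemma~\ref{lem:harmful}]
For each cluster $K$ define a distribution $\pi_K$ on $K$ by
\[
 \pi_K(z)=\frac1{2|K|}+\frac{\|z-\mu_K\|^2}{2\Phi^*(K)},
\]
or let $\pi_K$ be uniform if $\Phi^*(K)=0$. Averaging $\Phi_t(z)\le2\Phi_t(y)+2\|z-y\|^2$ over $y\in K$ shows that, at all times,
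\begin{equation}\label{eq:pi}
 \Phi_t(z)\le\frac{2(\Phi_t(K)+\Phi^*(K))}{|K|}+2\|z-\mu_K\|^2\le4\big(\Phi_t(K)+\Phi^*(K)\big)\pi_K(z).
\end{equation}
For the analysis, and independently of the run, draw for every $K$ a list of $m$ independent samples from $\pi_K$.

\emph{Step 1: Points with large gain lie in a few empty balls.}
After the run, let $t$ be a time at which $S(m)$ is attained. (If there is none, then $S(m)=0$ and we take $A=\emptyset$ below.) Repeat the following $m$ times: choose a cluster $K$ with probability $(\Phi_t(K)+\Phi^*(K))/(\Phi_t+\Phi^*)$ and take the first unused entry of its list. Conditioned on the run, the resulting points $z_1,\dots,z_m$ are independent. By~\eqref{eq:pi} and $\Phi_t\ge\Phi^*$, each of them equals a given $z$ with probability at least $\Phi_t(z)/(8\Phi_t)$. Let
\[
 Q_i=\{x\in X:\|x-z_i\|^2<\Phi_t(z_i)\},\qquad Q=Q_1\cup\dots\cup Q_m,\qquad A=Q\cap H_t'.
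\]
The set $Q$ contains no center of $C_t$. The gain of $x$ is at most the total cost of the points $z$ with $\|x-z\|^2<\Phi_t(z)$. So, conditioned on the run, $x$ lies in $Q_i$ with probability at least $g_t(x)/(8\Phi_t)$. It lies in $Q$ with probability at least
\[
 1-\exp\Big(-\frac{m\,g_t(x)}{8\Phi_t}\Big)\ge\frac1{16}\min\Big\{1,\frac{m\,g_t(x)}{\Phi_t}\Big\}.
\]
With Lemma~\ref{lem:invisible} and~\eqref{eq:covered}, this implies
\begin{equation}\label{eq:S}
 \E[S(m)]\le64\tau\Phi^*+32k\,\E\big[\av{(Y+\Gamma)\one_A}\big].
\end{equation}

\emph{Step 2: A small family of sets.}
We define a family $\mathcal{B}$ that depends only on the lists. A member is specified by nonnegative integers $(m_K)_{K\in\KK}$ with sum $m$ and nonnegative integers $a_1,\dots,a_m$ with sum at most $k$. Let $z'_1,\dots,z'_m$ be the first $m_K$ entries of the list of each $K$, in a fixed order. Start with $B_0=\emptyset$. Among the nested sets $\{x\in X:\|x-z'_i\|<r\}$ with $r\ge0$, let $F_i$ be the smallest one with $\nu(F_i\setminus B_{i-1})\ge a_i/k$, or the empty set if there is none. Put $B_i=B_{i-1}\cup F_i$. The member of $\mathcal{B}$ is $B_m$. Since $m\le k$ and $\ln(2ey)\le2\sqrt y$ for $y\ge1$,
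\[
 |\mathcal{B}|\le\binom{k+m}{m}^2\le\Big(\frac{2ek}m\Big)^{2m}\le\exp\big(4\sqrt{mk}\big).
\]

There is always some $B\in\mathcal{B}$ with $B\subseteq Q$ and $\nu(Q\setminus B)\le m/k$. To see this, let $m_K$ be the number of entries taken from the list of $K$ in Step~1, and renumber so that $z_i=z_i'$. Choose $a_i=\lfloor k\,\nu(Q_i\setminus B_{i-1})\rfloor$ for $i=1,\dots,m$ in turn. Then $F_i\subseteq Q_i$ and $\nu(Q_i\setminus B_i)<1/k$. Moreover, $\sum_ia_i\le k\,\nu(B_m)\le k$, so this choice is allowed.

\emph{Step 3: The union bound.}
Condition on the lists and apply Lemma~\ref{lem:avoid} to all members of $\mathcal{B}$. Since $k\tau^{2\ell}=5\sqrt{mk}$, the probability that the event of that lemma occurs for some member is at most $\exp(-\sqrt{mk})\le k^{-1/2}\le\tau$. Otherwise the set $B$ from Step~2, which avoids $C_t$, shows that $\nu(A)\le4\ell\tau+m/k$. As $m/k\le\tau$ and $\ell\ge2$, we obtain $\E[\nu(A)]\le5\ell\tau$. Now~\eqref{eq:S} and the second claim of Lemma~\ref{lem:covered} complete the proof.
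\end{proof}

\subsection{Applications}

Theorem~\ref{thm:main} holds for every partition, so it applies to planted clusterings. It also remains valid after any number of Lloyd iterations, since these do not increase the cost.

\begin{corollary}\label{cor:mixture}
For $i\in[k]$, let $X$ contain $n_i\ge1$ independent samples from a distribution with mean $m_i$ and variance $\sigma_i^2=\E[\|x-m_i\|^2]$. Let $W=\sum_in_i\sigma_i^2$, and let $\beta,\gamma\ge1$ be such that
\[
 \E[\|x-m_i\|^{2p}]\le(\beta\sigma_i^2)^p\qquad\text{and}\qquad n_i\sigma_i^2\le\gamma W/k\qquad\text{for all }i.
\]
Then greedy $k$-means++ with $\ell=2$ has expected cost $\OO(\log^3(2\beta\gamma))\cdot W$.
\end{corollary}
\begin{proof}
Use the planted partition $K_1,\dots,K_k$, and let $M=k\av{Y^p}^{1/p}=\kappa\Phi^*$. We have $\E[\Phi^*]\le W$. Minkowski's inequality gives $\E[\|x-\mu_{K_i}\|^{2p}]\le(4\beta\sigma_i^2)^p$ for $x\in K_i$, and hence $\E[M]\le4\beta\gamma W$. For a given sample, Theorem~\ref{thm:main} bounds the expected cost by $\OO(\Phi^*\ln^3(e^3M/\Phi^*))$. On the domain $M\ge\Phi^*$, this function of $(\Phi^*,M)$ is jointly concave and nondecreasing in both arguments. The claim follows from Jensen's inequality.
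\end{proof}

Every Gaussian distribution satisfies the moment condition with $p=2$ and $\beta=\sqrt3$. So the factor is an absolute constant for all Gaussian mixtures with equal weights and equal total variances, for arbitrary means, any $k$ and any dimension. On such mixtures $k$-means++ can lose a factor of $\Omega(\log k)$~\cite{BNS24}. If the weights and variances vary by factors polylogarithmic in $k$, the factor for two candidates is still $\OO((\log\log k)^3)$.

\section{Conclusions and Open Problems}

We have shown that greedy $k$-means++ with a constant number $\ell\ge2$ of candidates can lose a superconstant factor only if the optimal cost is concentrated on a vanishing fraction of the data, as measured by $\nu$. Neither $\ell=1$ nor an unbounded $\ell$ has this property. This supports the original choice $\ell=2$ asymptotically. Our constants are large, however, and we make no claim about the best $\ell$ for the values of $k$ met in practice.

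For bounded $\kappa$, the ratio lies between $\Omega(\sqrt\ell)$ and $\OO(\ell^4\log\ell)$, and the right exponent is open. Our lower bound concerns the seeding only. It would be interesting to know how much of it survives Lloyd's algorithm.

\end{document}
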